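\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Hyperconvexity Index and H\"older Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how quickly a negative plurisubharmonic function can tend to zero at the boundary of a bounded pseudoconvex domain that is not Lipschitz. We prove that a H\"older boundary forces the hyperconvexity index to be positive in $\C^2$, but not in $\C^n$ for $n\geq 3$, where the known logarithmic rate is optimal up to its exponent. For $n\geq 2$, no modulus of continuity weaker than the Lipschitz one guarantees a positive Diederich-Fornaess index.
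\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain, and let $\delta$ be the distance to $\partial\Omega$. Many estimates on $\Omega$ start from a negative plurisubharmonic function $\rho$ that tends to zero at the boundary, and $\Omega$ is called hyperconvex when such a function exists. The strength of these estimates depends on a basic question: can $\rho$ be chosen to vanish like a power of $\delta$? Two numbers record the answer. The \emph{Diederich-Fornaess index} is the supremum of those $0<\eta<1$ for which some plurisubharmonic $\rho$ satisfies $C^{-1}\delta^\eta\leq-\rho\leq C\delta^\eta$. The \emph{hyperconvexity index} of Chen \cite{Che17} is the supremum of those $\eta>0$ for which some continuous plurisubharmonic $\rho$ satisfies $0<-\rho\leq C\delta^\eta$. Each index is zero if there is no such $\eta$. The first governs Sobolev estimates for the Bergman projection \cite{BeCh00}. If the second equals $a>0$, then the Bergman kernel $K_\Omega(\cdot,w)$ belongs to $L^p(\Omega)$ for $2\leq p<2+\frac{2a}{2n-a}$ \cite{Che17}.

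Both indices are positive when $\partial\Omega$ is $C^2$, by Diederich and Fornaess \cite{DiFo77b}. Hyperconvexity was extended to $C^1$ boundaries by Kerzman and Rosay \cite{KeRo81} and to Lipschitz boundaries by Demailly \cite{Dem87}. Harrington \cite{Har08} then showed that both indices remain positive in the Lipschitz case.

Below Lipschitz regularity, the qualitative question is now settled. Hyperconvexity was proved for log-Lipschitz boundaries by Avelin, Hed, and Persson \cite{AHP15}, for H\"older boundaries by Chen \cite{Che21}, and for all continuous boundaries by Wang and Yang \cite{WaYa26} (see also Harz \cite{Harz26}). The known rates are much weaker than a power. On H\"older domains, Chen obtained
\begin{equation}
\label{eq:log_rate}
  0<-\rho\leq C|\log\delta|^{-\tau}
\end{equation}
near each boundary point for some $\tau>0$, and Yu \cite{Yu24} found a global function with this decay. In the language of \cite{ChZh22}, the log-hyperconvexity index is positive. Hyperconvex domains of hyperconvexity index zero do exist; see the Hartogs domains of Chen and Xiong \cite{ChXi26}. To our knowledge, it has remained open whether this can happen for a H\"older domain, that is, whether the logarithm in \eqref{eq:log_rate} is really needed.

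We settle this problem in every dimension. The full statement involves a general modulus of continuity and is given in Section \ref{sec:main_result}. Here we record what it says about H\"older boundaries. In two dimensions the logarithm can be replaced with a power.

\begin{cor}
\label{cor:dimension_two}
Every bounded pseudoconvex domain $\Omega\subset\C^2$ with H\"older boundary has positive hyperconvexity index. In particular, there exists $p>2$ such that $K_\Omega(\cdot,w)\in L^p(\Omega)$ for all $w\in\Omega$.
\end{cor}

In higher dimensions it cannot.

\begin{cor}
\label{cor:dimension_three}
Let $n\geq 3$.
\begin{enumerate}
\item There is a bounded pseudoconvex domain in $\C^n$ whose boundary is H\"older of every order $\alpha<1$ and whose hyperconvexity index is zero.
\item For every $0<\alpha<1$ there are a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^{0,\alpha}$ boundary and a number $\tau<\infty$ such that no plurisubharmonic function on $\Omega$ satisfies \eqref{eq:log_rate} near $\partial\Omega$.
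\end{enumerate}
\end{cor}

The two-sided estimate of \cite{DiFo77b} and \cite{Har08} is already lost in $\C^2$, so Corollary \ref{cor:dimension_two} cannot be improved in that direction.

\begin{prop}
\label{prop:DF}
Let $\omega$ be a modulus of continuity such that $\omega(t)/t\to\infty$ as $t\to0^+$. Then there is a bounded pseudoconvex domain in $\C^2$ with $C^{0,\omega}$ boundary and Diederich-Fornaess index zero.
\end{prop}

The proofs of our positive results resemble the argument that Harrington developed for smooth domains in \cite{Har19}. There, transverse vector fields that nearly commute with $\dbar$ give local solutions of a differential inequality, in which the complex Hessian of a weight dominates the square of its gradient. Bounded functions with large Hessians, as in Catlin's Property $(P)$ \cite{Cat84}, handle what the vector fields do not control, and the convexity of the inequality lets one patch the pieces. On a rough domain, each direction in which the boundary is a graph gives a local vector field that commutes with $\dbar$ exactly, and we again obtain a local solution. The new difficulty is that the solutions for two directions may differ by an unbounded amount. We show that in $\C^2$ the set where they differ greatly satisfies a quantitative Property $(P)$. In $\C^3$ this set can contain analytic discs of a fixed size, and we arrange for the discrepancies to accumulate along one holomorphic curve.

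Section \ref{sec:main_result} states the main theorem. Section \ref{sec:local} constructs the local solutions, and Section \ref{sec:weights} constructs the weights that reconcile them in $\C^2$. These are combined in Section \ref{sec:global} to prove the positive results. Section \ref{sec:models} builds the model domains behind the negative result, and Section \ref{sec:examples} contains the examples, the proofs of the corollaries, and two open questions.

\section{Statement of the Main Theorem}
\label{sec:main_result}

We write $c$ and $C$ for positive constants that may change from line to line, and $A\asymp B$ for $cB\leq A\leq CB$.

\begin{defn}
\label{defn:modulus}
A \textbf{modulus of continuity} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\geq 2t$. A bounded domain $\Omega\subset\C^n$ has \textbf{$C^{0,\omega}$ boundary} if near each boundary point, after a unitary change of coordinates, it coincides with
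\[
  \{(z',z_n):\re z_n<g(z',\im z_n)\},\qquad\text{where }|g(x)-g(y)|\leq C\omega(|x-y|).
\]
\end{defn}

\begin{rem}
The condition $\omega(t)\geq2t$ is only a normalization, since adding $2t$ to $\omega$ does not change the class of domains. Concavity implies that $\omega(t)/t$ is nonincreasing. It also implies that $\omega$ is subadditive, so a locally defined $g$ extends to $\C^{n-1}\times\R$ with the same estimate.
\end{rem}

\begin{defn}
For $t>0$, let $N_\omega(t)$ be the least integer $k\geq0$ such that the $k$-th iterate of $\omega$ satisfies $\omega^{\circ k}(t)\geq1$.
\end{defn}

\begin{rem}
\label{rem:rates}
As $t\to0^+$, the Lipschitz, log-Lipschitz, and H\"older moduli
\[
  2t,\qquad 2t+t\log(1+1/t),\qquad 2t+t^\alpha\quad(0<\alpha<1)
\]
give values of $N_\omega(t)$ that are comparable, respectively, to
\[
  \log(1/t),\qquad \frac{\log(1/t)}{\log\log(1/t)},\qquad \log\log(1/t).
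\]
\end{rem}

\begin{thm}
\label{thm:main}
Let $\omega$ be a modulus of continuity.
\begin{enumerate}
\item If $\Omega\subset\C^n$ is a bounded pseudoconvex domain with $C^{0,\omega}$ boundary, then there are $\eta>0$ and a smooth strictly plurisubharmonic function $\rho$ on $\Omega$ with
\[
  -\rho\asymp e^{-\eta N_\omega(\delta)}.
\]
\item If $\Omega\subset\C^2$ is a bounded pseudoconvex domain with $C^{0,\alpha}$ boundary, $0<\alpha<1$, then there are $\eta>0$ and a smooth strictly plurisubharmonic function $\rho$ on $\Omega$ with
\[
  c\,\delta^{\eta}\leq-\rho\leq C\delta^{\alpha\eta}.
\]
\item If $n\geq3$ and $\omega(t)/t\to\infty$ as $t\to0^+$, then there is a bounded pseudoconvex domain $\Omega\subset\C^n$ with $C^{0,\omega}$ boundary and hyperconvexity index zero. If in addition $\omega(t)/t^\alpha$ is nondecreasing near $0$ for some $\alpha>0$, then there are $A>0$ and points $p_k\in\Omega$ with $\delta(p_k)\to0$ such that every negative plurisubharmonic function $\rho$ on $\Omega$ satisfies
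\[
  -\rho(p_k)\geq c_\rho\, e^{-AN_\omega(\delta(p_k))}
\]
for all $k$, with a constant $c_\rho>0$.
\end{enumerate}
\end{thm}

\begin{rem}
Parts (2) and (3) are the substance of the paper. Part (1) interpolates between the rates of Harrington \cite{Har08} and Yu \cite{Yu24}, and its qualitative content is the theorem of Wang and Yang \cite{WaYa26}. We include it because part (3) shows that for $n\geq3$, and for the moduli considered there, this rate is optimal up to the value of $\eta$.
\end{rem}

\section{Plurisubharmonic Functions from Graph Directions}
\label{sec:local}

We use the following standard facts (see Section 2.6 of \cite{Hor90}). Pseudoconvexity is a local property of the boundary and is preserved by increasing unions. On a pseudoconvex open set, $-\log d$ is plurisubharmonic when $d$ is the distance to the boundary along complex lines of a fixed direction.

Let $\Omega$ be a bounded pseudoconvex domain with $C^{0,\omega}$ boundary, and let $p\in\partial\Omega$. Choose $0<r<1$ so that the representation in Definition \ref{defn:modulus} holds on $B(p,10r)$, and let $e$ be the unit vector in the direction of increasing $\re z_n$. Then
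\begin{equation}
\label{eq:segment}
  z-te\in\Omega\quad\text{whenever }z\in\overline\Omega\cap B(p,5r)\text{ and }0<t\leq r.
\end{equation}
Comparing $z$ with a nearest boundary point gives
\begin{equation}
\label{eq:height}
  |\re z_n-g(z',\im z_n)|\leq C\omega(\dist(z,\partial\Omega))\quad\text{on }B(p,5r).
\end{equation}
For $z\in\Omega$, set $d(z)=\min\{|\lambda|:\lambda\in\C,\ z+\lambda e\notin\Omega\}$. By \eqref{eq:height}, there is a ball $V\subset B(p,r)$ centered at $p$ such that
\begin{equation}
\label{eq:d_delta}
  \delta\leq d\leq C\omega(\delta)<r/8\quad\text{on }\Omega\cap V.
\end{equation}
We call $(V,e)$ a \emph{chart}.

\begin{lem}
\label{lem:local}
Let $(V,e)$ be a chart. Using the principal cube root, define
\[
  U(z)=\min\{\re\lambda^{1/3}:|\lambda|\leq r,\ z+\lambda e\notin\Omega\},\qquad z\in\Omega\cap V.
\]
Then $U$ and $d$ are continuous on $\Omega\cap V$, the function $-U$ is plurisubharmonic, and
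\begin{equation}
\label{eq:U_d}
  \tfrac12d^{1/3}\leq U\leq d^{1/3}.
\end{equation}
\end{lem}

\begin{rem}
The plurisubharmonicity of $-U$ is an instance of the maximum principle for analytic set-valued functions of Oka and S\l odkowski \cite{Slo81}. We give a direct proof. The existence of some local barrier is known from \cite{WaYa26} and \cite{Harz26}. What we need is the two-sided bound \eqref{eq:U_d}.
\end{rem}

\begin{proof}
By \eqref{eq:segment}, no competing $\lambda$ lies in $(-\infty,0]$, so $\frac12|\lambda|^{1/3}\leq\re\lambda^{1/3}\leq|\lambda|^{1/3}$. This gives \eqref{eq:U_d}. It follows that $U<c_0:=\frac12r^{1/3}$ and that every minimizer satisfies $|\lambda|<r$. Both $U$ and $d$ are lower semicontinuous by compactness. If $z+\lambda e\notin\Omega$ and $|\lambda|<r$, then \eqref{eq:segment} shows that $z+(\lambda+t)e\notin\overline\Omega$ for small $t>0$. This is an open condition on $z$, so $U$ and $d$ are also upper semicontinuous.

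Let $B\subset\Omega\cap V$ be a ball, and set $H=B\times\{\mu\in\C:\re\mu<c_0\}$ and
\[
  Z=\{(z,\mu)\in H:\mu\neq0,\ |\arg\mu|<\pi/3,\ z+\mu^3e\notin\Omega\}.
\]
If $\mu$ lies in the closed sector and $\re\mu<c_0$, then $|\mu^3|<r$. On the edges of the sector $\mu^3\leq0$, so $z+\mu^3e\in\Omega$ there. Hence $Z$ is closed in $H$. Near each point of $Z$, the set $H\setminus Z$ is the preimage of $\Omega$ under a holomorphic map. Exhausting $H$ by relatively compact convex open sets, we conclude that $H\setminus Z$ is pseudoconvex.

For $t>0$, let $D_t(z)$ be the distance from $(z,-t)$ to the complement of $H\setminus Z$ in the $\mu$ direction. Every point $(z,\mu)$ of this complement has $\re\mu\geq U(z)$, and equality holds for some $\mu$ with $|\mu|\leq1$. Thus $t+U\leq D_t\leq t+U+1/t$, and the plurisubharmonic functions $-t\log(D_t/t)$ converge uniformly to $-U$ on $B$ as $t\to\infty$.
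\end{proof}

From now on we write
\[
  \beta=\ddbar|z|^2\qquad\text{and}\qquad Q(\varphi)=i\partial\varphi\wedge\dbar\varphi.
\]
A real function will be called \emph{tame} if it is locally a smooth function of finitely many continuous plurisubharmonic functions. The mollifications of a continuous plurisubharmonic function converge to it locally uniformly and in $W^{1,2}_{\mathrm{loc}}$, and their complex Hessians converge weakly as measures. Therefore the product and chain rules for $\ddbar$ hold for tame functions. All inequalities between $(1,1)$-forms are meant in the sense of measures.

If $\varphi$ is continuous and $-e^{-\varphi}$ is plurisubharmonic, as is the case for $\varphi=-\log U$, then
\begin{equation}
\label{eq:self_bounded}
  \ddbar\varphi\geq Q(\varphi).
\end{equation}
This is the self-bounded gradient condition of McNeal \cite{McN02}. For tame $\theta$ and $\Theta$, the bound $4\theta\re(i\partial\theta\wedge\dbar\Theta)\geq-\frac12\theta^2Q(\Theta)-8Q(\theta)$ gives
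\begin{equation}
\label{eq:cutoff}
  \ddbar(\theta^2e^\Theta)\geq e^\Theta\left(\theta^2\,\ddbar\Theta+\tfrac12\theta^2Q(\Theta)-6Q(\theta)+2\theta\,\ddbar\theta\right).
\end{equation}

The following condition will allow us to patch two solutions of \eqref{eq:self_bounded}.

\begin{defn}
\label{defn:compatible}
Let $\varphi_1$ and $\varphi_2$ be continuous on the part of $\Omega$ near $p\in\partial\Omega$, with $-e^{-\varphi_1}$ and $-e^{-\varphi_2}$ plurisubharmonic. They are \textbf{compatible} at $p$ if there are a neighborhood $W$ of $p$, a constant $C$, and a bounded tame function $\Lambda$ on $\Omega\cap W$ such that
\[
  \ddbar\Lambda\geq(\varphi_1-\varphi_2)^2\beta-C\,\ddbar(\varphi_1+\varphi_2)-C\beta.
\]
\end{defn}

If $\varphi_1-\varphi_2$ is bounded, this holds with $\Lambda=0$.

\section{Weight Functions in Two Dimensions}
\label{sec:weights}

In this section $\Omega\subset\C^2$ is a bounded pseudoconvex domain with $C^{0,\alpha}$ boundary. Let $(V_1,e_1)$ and $(V_2,e_2)$ be charts with associated functions $d_j$, $U_j$, and $\varphi_j=-\log U_j$, and let $p\in\partial\Omega\cap V_1\cap V_2$. We will prove that $\varphi_1$ and $\varphi_2$ are compatible at $p$.

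For the first two lemmas, assume that $e_1$ and $e_2$ are linearly independent over $\C$. We use the affine coordinates $(w_1,w_2)\mapsto p+w_1e_1+w_2e_2$ and put $\beta_j=i\,dw_j\wedge d\bar w_j$, so that $\beta\asymp\beta_1+\beta_2$. Let $W\Subset V_1\cap V_2$ be a small ball about $p$, of diameter less than $\frac12$ in these coordinates. Since $d_1$ and $d_2$ tend to zero at $p$, \eqref{eq:segment} lets us choose $W$ so that for every $q\in\Omega\cap W$,
\begin{equation}
\label{eq:cross}
  \{q+\xi:|\xi_1|<d_1(q),\ |\xi_2|<d_2(q),\text{ and }\xi_1\text{ or }\xi_2\text{ lies in }(-\infty,0]\}\subset\Omega.
\end{equation}
The first lemma is a form of the classical cross theorem (see \cite{JaPf11}).

\begin{lem}
\label{lem:bidisc}
For $q\in\Omega\cap W$, the closed bidisc with center $q$ and radii $d_1(q)/6$ and $d_2(q)/6$ is contained in $\Omega$.
\end{lem}

\begin{proof}
Let $\phi(\sigma)=\tan^2(\pi\sigma/4)$ on the strip $0\leq\re\sigma\leq1$. Then $|\phi|\leq1$, the line $\re\sigma=0$ is mapped into $[-1,0]$, and $\phi\to-1$ at both ends of the strip. On the line $\re\sigma=\frac12$ we have $|\phi|\geq\tan^2(\pi/8)>\frac16$, and $\arg\phi$ takes every value in $(-\pi,\pi)$.

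Let $|\xi_j|\leq d_j(q)/6$ for $j=1,2$. By \eqref{eq:cross} we may assume that neither $\xi_j$ lies in $(-\infty,0]$. Then $\xi_j=s_j\phi(\frac12+ia_j)$ with $a_j\in\R$ and $0<s_j<d_j(q)$. For $0\leq t\leq1$, consider the analytic discs
\[
  \sigma\mapsto q+t\bigl(s_1\phi(\sigma+ia_1),\ s_2\phi(1-\sigma+ia_2)\bigr),
\]
which are continuous on the strip with its two ends adjoined. Their boundaries lie in a fixed compact subset of the set in \eqref{eq:cross}, and the disc for $t=0$ is constant. By the continuity principle, all of these discs lie in $\Omega$. Taking $t=1$ and $\sigma=\frac12$ gives $q+\xi\in\Omega$.
\end{proof}

Where $d_1$ is much smaller than $d_2$, these bidiscs are thin, and averaging over them produces a large Hessian in the $w_1$ direction.

\begin{lem}
\label{lem:first_weight}
There is a bounded continuous plurisubharmonic function $\lambda$ on $\Omega\cap W$ such that
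\[
  \ddbar\lambda\geq\frac{d_2}{d_1}\beta_1-C\beta_2\quad\text{on the open set }\{d_1<d_2\}.
\]
\end{lem}

\begin{proof}
The functions $d_1^{-1}$ and $d_1^{-3}$ are plurisubharmonic on $\Omega$. On each line $w_2=\text{constant}$, $d_1^{-1}$ is the maximum of $|\zeta-w_1|^{-1}$ over all $\zeta$ outside the slice of $\Omega$. Near a given point only those $\zeta$ for which $|\zeta-w_1|$ is close to $d_1$ matter, and $\partial_{w_1}\partial_{\bar w_1}|\zeta-w_1|^{-1}=\frac14|\zeta-w_1|^{-3}$. Hence, as distributions,
\begin{equation}
\label{eq:slice}
  (d_1^{-1})_{w_1\bar w_1}\geq\tfrac14d_1^{-3}.
\end{equation}

Let $a\leq b\leq1$ be integer powers of $2$, and set $m=\min\{a^{-1/3}U_1,b^{-1/3}U_2\}$ on $\Omega\cap W$. Then $-m$ is plurisubharmonic. Put $B=12000$. If $m(q)>\frac1{10}$, then \eqref{eq:U_d} and Lemma \ref{lem:bidisc} show that the bidisc about $q$ with radii $2a/B$ and $2b/B$ lies in $\Omega$. Thus $a/d_1\leq B$ on the bidisc with radii $a/B$ and $b/B$. Fix a smooth probability density that is radial in each variable and compactly supported in the unit bidisc, rescale it to the radii $a/B$ and $b/B$, and let $\psi$ be its convolution with $a/d_1$. On $\{m>\frac1{10}\}$, the function $\psi$ is smooth and plurisubharmonic, and
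\[
  0<\psi\leq B,\qquad\psi_{w_2\bar w_2}\leq\frac C{b^2},\qquad\psi_{w_1\bar w_1}\geq\frac a{4d_1^3}.
\]
The last inequality follows from \eqref{eq:slice} and the sub-mean value property of $d_1^{-3}$.

Define $\lambda_{a,b}=\max\{\psi,2B(1-3m)\}$ where $m>\frac1{10}$, and $\lambda_{a,b}=2B(1-3m)$ where $m<\frac16$. The definitions agree on the overlap. Hence $\lambda_{a,b}$ is continuous and plurisubharmonic on $\Omega\cap W$, with $0\leq\lambda_{a,b}\leq2B$. On the open set
\[
  P_{a,b}=\{a/2<d_1<2a,\ b/2<d_2<2b\}
\]
we have $m>\frac13$, so $\lambda_{a,b}=\psi$. Since the Hessian of $\psi$ is positive semi-definite, on $P_{a,b}$ we have
\[
  \ddbar\lambda_{a,b}\geq\tfrac12\psi_{w_1\bar w_1}\beta_1-\psi_{w_2\bar w_2}\beta_2\geq\frac{\beta_1}{64a^2}-\frac{C\beta_2}{b^2}.
\]
The series $\lambda=256\sum_{a\leq b\leq1}ab\,\lambda_{a,b}$ converges uniformly, and all of its terms are plurisubharmonic. On $P_{a,b}$ it therefore satisfies $\ddbar\lambda\geq4\frac ba\beta_1-C\frac ab\beta_2\geq\frac{d_2}{d_1}\beta_1-C\beta_2$. The sets $P_{a,b}$ cover $\{d_1<d_2\}$.
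\end{proof}

Only one complex direction remains. In that direction the slices of a thin neighborhood of $\partial\Omega$ have small area, which supplies the missing positivity.

\begin{lem}
\label{lem:compatible}
The functions $\varphi_1$ and $\varphi_2$ are compatible at $p$.
\end{lem}

\begin{proof}
If $e_1$ and $e_2$ are linearly dependent over $\C$, then $d_1=d_2$ and $\varphi_1-\varphi_2$ is bounded. Otherwise we use the notation above. Put $h=\varphi_1-\varphi_2$, and for large integers $k$ let
\[
  E_k=\{w\in\Omega\cap W:h(w)>k-1\},\qquad\eps=e^{-k/2}.
\]
All constants below are independent of $k$. By \eqref{eq:U_d}, on $E_k$ we have $d_2/d_1\geq ce^{3k}$, and hence $\delta\leq d_1\leq Ce^{-3k}<\eps$.

Choose a smooth function $0\leq f\leq1$ that equals $1$ on $E_k$, is supported within distance $\eps$ of $E_k$, and satisfies $|\nabla^2f|\leq C\eps^{-2}$. By \eqref{eq:height} for the second chart, every real line parallel to $e_2$ meets $\supp f$ in a set of length at most $C\eps^\alpha$. For $w\in W$, let
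\[
  P(w)=\frac{2}{\pi\eps^{\alpha}}\int_\C f(w_1,w_2+\zeta)\log|\zeta|\,dA(\zeta).
\]
The integrand vanishes unless $|\zeta|<1$, and then $\bigl|\log|\zeta|\bigr|\leq\bigl|\log|\im\zeta|\bigr|$. Integrating first in $\re\zeta$, we obtain $|P|\leq C$ and $|\nabla^2P|\leq C\eps^{-2}$. Moreover, $P_{w_2\bar w_2}=\eps^{-\alpha}f$. Thus
\[
  \ddbar P\geq\tfrac12e^{\alpha k/2}\beta_2-Ce^{2k}\beta_1\quad\text{on }E_k,
\]
while Lemma \ref{lem:first_weight} gives $\ddbar\lambda\geq ce^{3k}\beta_1-C\beta_2$ there. Consequently there is $k_0$ such that the functions $\Theta_k=P+\lambda$, for $k\geq k_0$, are uniformly bounded and satisfy
\begin{equation}
\label{eq:property_P}
  \ddbar\Theta_k\geq ce^{\alpha k/2}\beta\quad\text{on }E_k.
\end{equation}

Fix $\sigma\in C_0^\infty((-1,1))$ with $\sigma=1$ on $[-\frac12,\frac12]$, and set $\theta_k=\sigma(h-k)$. The support of $\theta_k$ in $\Omega\cap W$ lies in $E_k$. By \eqref{eq:self_bounded} and the chain rule, both $Q(\theta_k)$ and $-\theta_k\,\ddbar\theta_k$ are bounded above by $C\,\ddbar(\varphi_1+\varphi_2)$. Near any point, at most two of the $\theta_k$ are nonzero. Hence $\Lambda_+=\sum_{k\geq k_0}\theta_k^2e^{\Theta_k}$ is bounded and tame, and \eqref{eq:cutoff} and \eqref{eq:property_P} give
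\[
  \ddbar\Lambda_+\geq c\,\mathbf 1_{\{h\geq k_0\}}e^{\alpha h/2}\beta-C\,\ddbar(\varphi_1+\varphi_2).
\]
Interchanging the two charts produces $\Lambda_-$, which satisfies the same estimate with $-h$ in place of $h$. A large multiple of $\Lambda_++\Lambda_-$ satisfies Definition \ref{defn:compatible}.
\end{proof}

\section{Global Patching}
\label{sec:global}

The next lemma holds in every dimension. Like the patching lemma of \cite{Har19}, it rests on the convexity of $Q$. We use a partition of unity in place of a regularized maximum because our local functions need not differ by bounded amounts.

\begin{lem}
\label{lem:patching}
Let $\Omega\subset\C^n$ be a bounded domain, and let $V_1,\ldots,V_m$ be open sets covering $\partial\Omega$. Let $\varphi_j$ be continuous on $\Omega\cap V_j$ with $-e^{-\varphi_j}$ plurisubharmonic. Suppose that for all $j$ and $l$, the functions $\varphi_j$ and $\varphi_l$ are compatible at every point of $\partial\Omega\cap V_j\cap V_l$. Then there are $\eta>0$ and a smooth, negative, strictly plurisubharmonic function $\rho$ on $\Omega$ such that, for $z$ near $\partial\Omega$,
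\[
  c\min_{\{j:z\in V_j\}}e^{-\eta\varphi_j(z)}\leq-\rho(z)\leq C\max_{\{j:z\in V_j\}}e^{-\eta\varphi_j(z)}.
\]
\end{lem}

\begin{proof}
Add an open set $V_0\Subset\Omega$ to obtain a cover of $\overline\Omega$, and put $\varphi_0=0$. Choose $\theta_j\in C_0^\infty(V_j)$ so that the functions $\chi_j=\theta_j^4$ sum to $1$ near $\overline\Omega$. Set
\[
  \tilde\varphi=\sum_j\chi_j\varphi_j,\qquad S=\sum_j\chi_j\,\ddbar\varphi_j,\qquad D=\sum_{j,l}\chi_j\chi_l(\varphi_j-\varphi_l)^2.
\]
If $X$ is a partial derivative of order one or two, then $|X\chi_j|\leq C\chi_j^{1/2}$, and so
\[
  \Bigl|\sum_j\varphi_jX\chi_j\Bigr|=\Bigl|\sum_{j,l}\chi_l(\varphi_j-\varphi_l)X\chi_j\Bigr|\leq C\sqrt D.
\]
We also have $2\re(i\partial\chi_j\wedge\dbar\varphi_j)\geq-\frac12\chi_jQ(\varphi_j)-C\beta$. With \eqref{eq:self_bounded} and the convexity of $Q$, these estimates give
\begin{equation}
\label{eq:average}
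  \ddbar\tilde\varphi\geq\tfrac12S-C(1+\sqrt D)\beta,\qquad Q(\tilde\varphi)\leq2S+CD\beta.
\end{equation}

For each pair $j,l\geq1$, cover the compact set $\partial\Omega\cap\supp\chi_j\cap\supp\chi_l$ by finitely many neighborhoods $W$ as in Definition \ref{defn:compatible}, with associated functions $\Lambda$. Choose $\sigma_W\in C_0^\infty(W)$ with $\sum_W\sigma_W^2\geq1$ near this compact set. Put $\theta=\sigma_W\theta_j^2\theta_l^2$, and let $\Xi=\sum\theta^2e^\Lambda$, where the sum is over all triples $(j,l,W)$. Then $\Xi$ is bounded and tame on $\Omega$, and
\[
  \theta^2\leq C\min\{\chi_j,\chi_l\},\qquad Q(\Xi)\leq C\sum\theta^2Q(\Lambda)+C\beta.
\]
Moreover $\sum\theta^2(\varphi_j-\varphi_l)^2\geq D-C$, because the left side is at least $D$ outside a compact subset of $\Omega$. Hence \eqref{eq:cutoff} yields
\begin{equation}
\label{eq:correction}
  \ddbar\Xi\geq c\,(D\beta+Q(\Xi))-C(S+\beta).
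\end{equation}

Let $\varphi=\tilde\varphi+\eps\Xi+A|z|^2$. If we choose first $\eps>0$ small and then $A$ large, \eqref{eq:average} and \eqref{eq:correction} give
\[
  \ddbar\varphi\geq\tfrac14S+\tfrac{c\eps}2(D\beta+Q(\Xi))+\beta.
\]
By the second inequality in \eqref{eq:average}, the right side is at least $2\eta Q(\varphi)$ for some $\eta>0$. Therefore
\[
  \ddbar(-e^{-\eta\varphi})=\eta e^{-\eta\varphi}\bigl(\ddbar\varphi-\eta Q(\varphi)\bigr)\geq\tfrac\eta2e^{-\eta\varphi}\beta.
\]
By Richberg's theorem \cite{Ric68}, a continuous strictly plurisubharmonic function can be approximated by a smooth one to within any positive continuous error. We obtain $\rho$ with $|\rho+e^{-\eta\varphi}|\leq\frac12e^{-\eta\varphi}$. Since $\varphi-\tilde\varphi$ is bounded, the stated bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
Cover $\partial\Omega$ by finitely many charts $(V_j,e_j)$. By \eqref{eq:d_delta} and \eqref{eq:U_d},
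\begin{equation}
\label{eq:U_delta}
  \delta/8\leq U_j^3\leq C\omega(\delta).
\end{equation}
For (2), apply Lemmas \ref{lem:compatible} and \ref{lem:patching} to $\varphi_j=-\log U_j$, use \eqref{eq:U_delta}, and rename $\eta/3$ as $\eta$.

For (1), define $t_k$ by $\omega^{\circ5k}(t_k)=1$ for $k\geq0$, and put $a_k=t_k^{1/3}$. Since $\omega(t)\geq2t$, we have $a_{k+1}\leq a_k/3$. Let $f$ be the piecewise linear function with $f(a_k)=2^{-k}$ and $f=1$ on $[1,\infty)$. Its slope is at most $2^{-k-2}/a_{k+1}$ on $[a_{k+1},a_k]$, and at least this large on $[a_{k+2},a_{k+1}]$. Thus $f$ is concave and nondecreasing, and $-f(U_j)$ is plurisubharmonic. By construction, $f(t^{1/3})\asymp2^{-N_\omega(t)/5}$. Replacing $t$ by $2t$ or by $\omega(t)$ changes $N_\omega(t)$ by at most $1$, so \eqref{eq:U_delta} gives $f(U_j)\asymp2^{-N_\omega(\delta)/5}$. The functions $\varphi_j=-\log f(U_j)$ therefore have bounded differences, and Lemma \ref{lem:patching} applies.
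\end{proof}

\section{Chains of Model Domains}
\label{sec:models}

We now prepare the proof of Theorem \ref{thm:main} (3). Its basic unit is a domain in $\C^2$ whose boundary is a graph in both coordinate directions, but whose two axis slices have very different sizes near the origin. We will link infinitely many of these along a strip, so that consecutive domains share one slice.

In this section $e_1,e_2$ is the standard basis of $\C^2$. A function $f$ \emph{increases at rate $c$ along $e_j$} if $f-c\re w_j$ is locally nondecreasing in $\re w_j$. Fix $0<\eps<\frac14$ and a smooth nonincreasing function $\theta$ on $\R$ with $\theta=1$ on $(-\infty,\frac12]$ and $\theta=0$ on $[1,\infty)$. For a constant $\gamma>0$ to be chosen in the next lemma, set
\[
  \ell(\xi)=\re\xi+\eps|\xi|,\qquad\ell_r(\xi)=\ell(\xi)-\gamma r\,\theta(|\xi|/r),\qquad F(w)=\ell(w_1)+\ell(w_2).
\]

\begin{lem}
\label{lem:model}
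There are $\gamma>0$ and $\nu_0\geq2$, depending only on $\eps$, with the following property. For all $r>0$ and $M\geq2$ there are functions $\Phi$ and $\Phi'$ on $\C^2$ such that
\begin{enumerate}
\item $\Phi'$ is the product of $\Phi$ and a positive continuous function,
\item $\Phi(0,\xi)=\ell_r(\xi)$ and $\Phi'(\xi,0)=\ell_{r/M}(\xi)$,
\item $\Phi=\Phi'=F$ when $|w|\geq rM^{\nu_0}$,
\item both functions remain plurisubharmonic after subtracting $\frac\eps{2M}(|w_1|+|w_2|)$,
\item both functions are Lipschitz with constant $2M$ and increase at rate $\frac1{2M}$ along $e_1$ and $e_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Define a smooth nondecreasing function $a$ on $[0,\infty)$ by $a(0)=1/M$ and
\[
  \log a(t)=-\theta\left(\frac{\log(t/r)}{\nu_0\log M}\right)\log M.
\]
Then $a=1/M$ on $[0,2r]$ and $a=1$ on $[rM^{\nu_0},\infty)$. Given $\gamma$, we can choose $\nu_0$ independently of $r$ and $M$ so that $t|a'|+t^2|a''|\leq\gamma a$. The map
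\[
  v\mapsto w=(a(|v|)v_1,v_2)
\]
is a diffeomorphism of $\C^2$, since for fixed $v_2$ it is radial in $v_1$ with positive radial derivative, and it is the identity when $|v|\geq rM^{\nu_0}$. Set
\[
  \Phi(w)=F(v)-\gamma r\,\theta(|v|/r),\qquad\Phi'(w)=a(|v|)\Phi(w).
\]
Properties (1) and (3) and the first half of (2) are immediate. If $w=(\xi,0)$, then $\Phi'=\ell(\xi)-\gamma r\,a(|v|)\theta(|v|/r)$. When $|v|\leq r$ we have $a=1/M$ and $|v|=M|\xi|$, and when $|v|>r$ we have $|\xi|>r/M$. This proves the rest of (2).

For (4) and (5), fix a point $v^0$ off the coordinate axes, and put $t=\max\{|v^0|,r\}$ and $a_0=a(t)$. Rescale by $v=t\tilde v$ and $w=(a_0t\tilde w_1,t\tilde w_2)$, and set
\[
  \tilde a=a(t|\tilde v|)/a_0,\qquad b=\gamma(r/t)\,\theta(t|\tilde v|/r).
\]
Then $\tilde w=(\tilde a\tilde v_1,\tilde v_2)$ and
\begin{equation}
\label{eq:rescaled}
  \frac\Phi t=\tilde a^{-1}\ell(\tilde w_1)+\ell(\tilde w_2)-b,\qquad\frac{\Phi'}{a_0t}=\ell(\tilde w_1)+\tilde a\,\ell(\tilde w_2)-\tilde ab.
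\end{equation}
The point $v^0/t$ lies in the closed unit ball. At this point $\tilde a=1$, and $\tilde a-1$ and $b$ are $O(\gamma)$ together with their first and second derivatives in $\tilde v$, with absolute constants. Indeed, $\tilde a$ is locally constant if $|v^0|\leq r$, and $b$ vanishes locally if $|v^0|>r$. In particular, the $2$-jet of $\tilde v\mapsto\tilde w$ is within $O(\gamma)$ of the identity, so the same bounds hold for derivatives in $\tilde w$.

Since $\ell$ and $\nabla\ell$ are bounded on the unit disc, at this point the gradient and complex Hessian of each function in \eqref{eq:rescaled} differ from those of $F(\tilde w)$ by $O(\gamma)$. The complex Hessian of $F$ is diagonal with entries $\eps/(4|\tilde w_j|)\geq\eps/4$. So if $\gamma$ is small, each function in \eqref{eq:rescaled} has complex Hessian at least that of $\frac\eps2(|\tilde w_1|+|\tilde w_2|)$, gradient of length at most $2$, and derivative at least $\frac12$ in $\re\tilde w_1$ and in $\re\tilde w_2$. Undoing the scaling and using $1/M\leq a_0\leq1$, we obtain (4) and (5) off the axes. They extend across the axes by continuity.
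\end{proof}

Let $\Sigma=\{u\in\C:|\im u|<1\}$. For $u\in\Sigma$, let $k(u)$ be a nonnegative integer nearest to $\re u$.

\begin{lem}
\label{lem:chain}
There is $\nu\geq2$, depending only on $\eps$, with the following property. Suppose that $0<r_0\leq1$, that $2\leq M_0\leq M_1\leq\cdots$, and that $r_{k+1}=r_k/M_k$. Then there is a continuous function $G$ on $\Sigma\times\C^2$ such that
\begin{enumerate}
\item locally, $G$ is the product of a positive function and a continuous plurisubharmonic function,
\item $G(u,0)<0$ for all $u$, and for each integer $k\geq1$ we have $G(k,r_ke_j)>0$ for some $j\in\{1,2\}$,
\item if $k=k(u)$, then $|G(u,w)-F(w)|\leq r_kM_k^\nu$, and $G$ is Lipschitz with constant $M_k^\nu$ near $(u,w)$,
\item if $k=k(u)$, then near $(u,w)$ the function $G$ increases at rate $M_k^{-\nu}$ along $e_1$ when $\dist(\re u,2\mathbb Z)>\frac14$, and along $e_2$ when $\dist(\re u,2\mathbb Z+1)>\frac14$.
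\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_k$ and $\Phi_k'$ be given by Lemma \ref{lem:model} for $(r_k,M_k)$, with $w_1$ and $w_2$ interchanged when $k$ is odd. For $\re u\leq\frac13$, put $G=\Phi_0$. For $k\geq0$ and $x=\re u-k\in[\frac13,\frac23]$, put
\[
  G=(2-3x)\Phi_k+(3x-1)\Phi_k',
\]
which is a positive multiple of $\Phi_k$. It remains to pass from $\Phi_{k-1}'$ to $\Phi_k$ on $|x|\leq\frac13$ for each $k\geq1$.

Fix $k\geq1$. Let $j=1$ if $k$ is even and $j=2$ if $k$ is odd, and write $M=M_k$ and $R=r_kM^{\nu_0+1}$. By Lemma \ref{lem:model}, the functions $\Phi_{k-1}'$ and $\Phi_k$ both restrict to $\ell_{r_k}$ on $\{w_j=0\}$, and both equal $F$ when $|w|\geq R$. Their difference is therefore at most $4M|w_j|$ in absolute value, and it vanishes when $|w_j|\geq R$. For $\mu\geq0$, define
\[
  T(\mu,\xi)=A\log\frac{B+L^\mu|\xi|}{B+|\xi|},\qquad A=8MR,\quad B=\frac{2MA}\eps,\quad L=1+\frac{2B}R.
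\]
This is nondecreasing in $\mu$, and it vanishes if $\mu=0$ or $\xi=0$. For $|\xi|\leq R$ we have $T(1,\xi)\geq A\log(1+|\xi|/R)\geq4M|\xi|$. Hence
\begin{equation}
\label{eq:dominates}
  |\Phi_k-\Phi_{k-1}'|\leq T(1,w_j)\quad\text{on }\C^2.
\end{equation}
The functions
\[
  \mu_\pm(u)=2\max\{0,\pm\sin(4\pi\re u)\cosh(4\pi\im u)\}
\]
are subharmonic, bounded, and Lipschitz on $\Sigma$. Set
\[
  G^-=\Phi_{k-1}'+T(\mu_-(u),w_j),\qquad G^+=\Phi_k+T(\mu_+(u),w_j).
\]
Both are plurisubharmonic in $(u,w)$. This follows from Lemma \ref{lem:model} (4), because $\log(B+L^{\mu_\pm}|w_j|)$ is plurisubharmonic and
\[
  \frac\eps{2M}|\xi|-A\log(B+|\xi|)=A\left(\frac{|\xi|}B-\log(B+|\xi|)\right)
\]
is a convex nondecreasing function of $|\xi|$. With $x=\re u-k$, define
\[
  G=\begin{cases}
    G^-&\text{if }-\frac13\leq x<-\frac1{24},\\
    \max\{G^-,G^+\}&\text{if }|x|<\frac18,\\
    G^+&\text{if }\frac1{24}<x\leq\frac13.
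  \end{cases}
\]
When $\frac1{24}<\pm x<\frac18$ we have $\mu_\pm\geq1$ and $\mu_\mp=0$, so the cases are consistent by \eqref{eq:dominates}. Furthermore, $G=\Phi_{k-1}'$ for $-\frac13\leq x\leq-\frac14$, and $G=\Phi_k$ for $\frac14\leq x\leq\frac13$. Thus $G$ is continuous, it is plurisubharmonic for $|x|<\frac13$, and it is a positive multiple of $\Phi_k$ for $\frac14<x<\frac34$. This proves (1).

Property (2) holds because $\ell_r(0)<0<\ell_r(r)$ and $T(\mu,0)=0$. Near a point with $k(u)=k$, only the models with indices $k-1$ and $k$ occur. They differ from $F$ by at most $4MR$, and
\[
  0\leq T\leq A\mu\log L,\qquad0\leq\partial_\mu T\leq A\log L,\qquad|\nabla_\xi T|\leq AL^\mu/B.
\]
Since $L=1+32M^2/\eps$, the $\mu_\pm$ are bounded, and $M\geq2$, property (3) follows for $\nu$ large. Finally, the term $T$ is present only when $|x|<\frac14$, and there it involves only $u$ and $w_j$. So (4) follows from Lemma \ref{lem:model} (5).
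\end{proof}

\section{Examples}
\label{sec:examples}

To obtain a bounded domain, we wind the strip $\Sigma$ around an annulus, so that the zones near even integers lie over one sector and the zones near odd integers lie over the opposite sector. As on the worm domain \cite{DiFo77a}, the obstruction then comes from travelling around an annulus in the boundary.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Use coordinates $(z,w,z'')\in\C\times\C^2\times\C^{n-3}$, and put $s=w_1+w_2$ and $\zeta=w_1-w_2$. We work on $X=\{|z|<4\}$. All logarithms and powers are principal.

\emph{Step 1: a tube around a spiral.} For $\zeta\neq0$ with $|\arg\zeta|<\pi/6$, let $\tau=z\zeta^{i\pi}$. Consider the following subsets of $X\setminus\{\zeta=0\}$:
\[
  \mathcal T=\{|\arg\zeta|<\tfrac\pi6,\ |\tau-1|<\tfrac12\},\qquad\mathcal T_0=\{|\arg\zeta|\leq\tfrac\pi8,\ |\tau-1|\leq\tfrac14\}.
\]
Define
\[
  \psi=\max\{8|\zeta(\tau-1)|,\ K(|\zeta|-\re\zeta)\}-\re\zeta,
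\]
where the first entry is omitted if $\zeta=0$ or $|\arg\zeta|\geq\pi/8$. We choose $K$ so large that the second entry exceeds the first when $\pi/16\leq|\arg\zeta|<\pi/8$, and is at least $2|\zeta|$ when $|\arg\zeta|\geq\pi/8$. Then $\psi$ is continuous on $X$ and plurisubharmonic off $\{\zeta=0\}$, hence plurisubharmonic on $X$. It is locally Lipschitz, and it is Lipschitz in $\zeta$ with a uniform constant $K'$. Moreover,
\[
  -|\zeta|\leq\psi\leq K'|\zeta|\text{ on }X,\qquad\psi\geq|\zeta|\text{ on }X\setminus\mathcal T_0.
\]
On $\mathcal T$, define the holomorphic function $u=-\log\zeta+(i\pi)^{-1}\log\tau$. We have $e^{i\pi u}=z$, so $u$ is locally a function of $z$ alone. Since $|u+\log\zeta|<\frac14$, we also have $u\in\Sigma$ and $|e^{-u}-\zeta|\leq|\zeta|$. In particular,
\begin{equation}
\label{eq:tube}
  |z|\geq e^{-\pi}\quad\text{and}\quad|\zeta|\geq\tfrac14e^{-k(u)}\quad\text{on }\mathcal T.
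\end{equation}

\emph{Step 2: the domain.} Let $\eps=\frac1{36(1+K')}$, and let $\nu$ be given by Lemma \ref{lem:chain}. For small $r_0>0$, define
\begin{equation}
\label{eq:recursion}
  M_k^{2\nu}=\omega(r_k)/r_k,\qquad r_{k+1}=r_k/M_k.
\end{equation}
We require that $M_0\geq e^2$, $\omega(r_0)\leq1$, and $\sqrt{r_0}\leq\eps/4$. Under the additional hypothesis of the theorem, we also require that $\omega(t)/t^\alpha$ be nondecreasing on $(0,r_0]$. Then $M_k$ is nondecreasing and tends to infinity, and
\begin{equation}
\label{eq:small}
  r_kM_k^\nu=\sqrt{r_k\omega(r_k)}\leq\sqrt{r_k}\leq\tfrac\eps4e^{-k}.
\end{equation}
Let $G$ be given by Lemma \ref{lem:chain}, put $W(u)=\frac12e^{-u}(1,-1)$, and define
\begin{align*}
  \varrho_1&=\re s+3\eps(|s|+\psi)&&\text{on }X,\\
  \varrho_2&=\re s+\tfrac12(|w_1|+|w_2|)+|z|+|z''|-2&&\text{on }X,\\
  \varrho_3&=G(u,w-W(u)),\qquad\varrho_3^0=F(w-W(u))&&\text{on }\mathcal T.
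\end{align*}
Set $\varrho=\max\{\varrho_1,\varrho_2,\varrho_3\}$ and $\varrho^0=\max\{\varrho_1,\varrho_2,\varrho_3^0\}$, omitting the third entry outside $\mathcal T$.

The components of $w-W(u)$ are $\frac12(s\pm(\zeta-e^{-u}))$, so $\varrho_3^0\leq\re s+\eps(|s|+|\zeta|)$. By Lemma \ref{lem:chain} (3), \eqref{eq:tube}, and \eqref{eq:small}, we have $|\varrho_3-\varrho_3^0|\leq\eps|\zeta|$. Hence
\begin{equation}
\label{eq:gluing}
  \max\{\varrho_3,\varrho_3^0\}\leq\re s+\eps(|s|+2|\zeta|)=\varrho_1-\eps(2|s|+3\psi-2|\zeta|).
\end{equation}
The right side is smaller than $\varrho_1$ on $\mathcal T\setminus\mathcal T_0$, and also wherever $2|s|>5|\zeta|$. It never exceeds $\varrho_1+5\eps|\zeta|$. Since $\mathcal T_0$ is closed in $X\setminus\{\zeta=0\}$, it follows that $\varrho$ and $\varrho^0$ are continuous on $X$. Let
\[
  \Omega'=\{\varrho<0\}\cap\{\re s>-1\}.
\]
On this set $\frac12(|w_1|+|w_2|)+|z|+|z''|<3$, so $\Omega'\Subset X$.

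Near any point of $X$ with $w\neq0$, the set $\Omega'$ is the set where finitely many continuous plurisubharmonic functions are negative. On $\mathcal T$ this follows from Lemma \ref{lem:chain} (1), and near all other such points \eqref{eq:gluing} gives $\varrho=\max\{\varrho_1,\varrho_2\}$. Since $\varrho_1=0$ on $\{w=0\}$, the open sets $\Omega'\cap\{\varrho_1<-t\}$ are pseudoconvex for $t>0$. They increase to $\Omega'$ as $t\to0^+$, so $\Omega'$ is pseudoconvex.

\emph{Step 3: regularity of the boundary.} At a point of $\overline{\Omega'}$ with $\re s=-1$ we have $|s|\leq6$ and $|\zeta|\leq6$. There, both $\varrho_1$ and the bound in \eqref{eq:gluing} are at most $-\frac12$. Near such a point $\Omega'$ coincides with the convex set $\{\varrho_2<0,\ \re s>-1\}$, whose boundary is Lipschitz. Near every other boundary point, $\Omega'=\{\varrho<0\}$.

The two closed sets $\{|z|\geq e^{-\pi},\ |\arg(\pm z)|\leq\pi/4\}$ are disjoint. So each $z_0$ with $|z_0|<4$ has a disc neighborhood $\Delta$ that misses one of them. Since $z=e^{i\pi u}$, there is then a single index $j$ such that Lemma \ref{lem:chain} (4) applies to $e_j$ at every point of $\mathcal T$ over $\Delta$. Consider a real line parallel to $e_j$ and lying over $\Delta$. Along it, $u$ is locally constant where defined, and $\zeta$ vanishes at most once. The functions $\varrho_1$, $\varrho_2$, and $\varrho_3^0$ increase at rate $\frac12$ along $e_j$. Hence $\varrho^0$ increases at rate $\frac12$ on the line, and $\varrho$ is strictly increasing on it. Also, $\varrho-\varrho^0$ is bounded. Thus, over $\Delta$,
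\[
  \{\varrho<0\}=\{\re w_j<g(\xi)\},\qquad\{\varrho^0<0\}=\{\re w_j<g^0(\xi)\},
\]
where $g$ and $g^0$ are continuous functions of the remaining real coordinates $\xi$. We restrict $\xi$ to a bounded convex set, on which all constants below are uniform. By \eqref{eq:tube}, the derivatives of $u$ and $W(u)$ are bounded on bounded subsets of $\mathcal T$. So $\varrho^0$ is Lipschitz on bounded sets, and $g^0$ is Lipschitz.

Let $E=g-g^0$. Suppose that $E(\xi)\neq0$, and let $q$ be the point of the graph of $g$ over $\xi$. Then
\[
  |E(\xi)|\leq2|\varrho^0(q)|=2|\varrho^0(q)-\varrho(q)|.
\]
Hence $q\in\mathcal T$, and for $k=k(u(q))$ we have $|E(\xi)|\leq2r_kM_k^\nu\leq\omega(r_k)$. Near $q$, the function $\varrho$ is Lipschitz with constant $CM_k^\nu$ and increases at rate $M_k^{-\nu}$ along $e_j$. So $E$ is Lipschitz near $\xi$ with constant $CM_k^{2\nu}=C\omega(r_k)/r_k$.

Now fix $t>0$. If $|E(\xi)|>\omega(t)$, then $r_k>t$, and this Lipschitz constant is at most $C\omega(t)/t$. The continuous functions $\max\{0,\pm E-\omega(t)\}$ are therefore Lipschitz with constant $C\omega(t)/t$. It follows that $|E(\xi)-E(\xi')|\leq C\omega(t)$ whenever $|\xi-\xi'|=t$. Thus $g$ satisfies the estimate in Definition \ref{defn:modulus}. The region below a continuous graph is locally connected along the graph, so every component of $\Omega'$ has $C^{0,\omega}$ boundary.

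\emph{Step 4: the lower bound.} For small $b>0$, consider the holomorphic curve
\[
  \Gamma(u)=(e^{i\pi u},W(u),0),\qquad u=x+iy,\quad x>0,\quad|y|<b.
\]
On this curve $s=0$, $\zeta=e^{-u}$, and $\tau=1$, so the parameter agrees with the function $u$ of Step 1. If $b$ is small enough, then along $\Gamma$ we have
\[
  \varrho_1=3\eps|\zeta|\bigl(K(1-\cos y)-\cos y\bigr)<0,\qquad\varrho_2\leq e^{\pi b}-\tfrac32<0,\qquad\varrho_3=G(u,0)<0.
\]
Let $\Omega$ be the component of $\Omega'$ that contains the curve, and let $p_k=\Gamma(k)$ for $k\geq1$. By \eqref{eq:small}, the points $p_k+r_ke_j$ lie in $\mathcal T$ and have $u=k$. Lemma \ref{lem:chain} (2) shows that one of them is outside $\Omega$. Hence
\begin{equation}
\label{eq:close}
  \delta(p_k)\leq r_k.
\end{equation}

Let $\rho$ be negative and plurisubharmonic on $\Omega$. By upper semicontinuity, there is $c_\rho>0$ such that $-\rho\circ\Gamma\geq c_\rho$ on the segment $x=1$, $|y|\leq b/2$. The harmonic function $c_\rho e^{-\pi(x-1)/b}\cos(\pi y/b)$ vanishes on the lines $|y|=b/2$ and tends to zero as $x\to\infty$. By the maximum principle it is at most $-\rho\circ\Gamma$ on the half-strip $x\geq1$, $|y|\leq b/2$. Therefore
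\begin{equation}
\label{eq:hopf}
  -\rho(p_k)\geq c_\rho e^{-\pi k/b}.
\end{equation}
Since $M_k\to\infty$, we have $r_k^\eta e^{\pi k/b}\to0$ for every $\eta>0$. By \eqref{eq:close} and \eqref{eq:hopf}, the hyperconvexity index of $\Omega$ is zero.

Finally, suppose that $\omega(t)/t^\alpha$ is nondecreasing on $(0,r_0]$, and fix an integer $m\geq2\nu/\alpha$. By \eqref{eq:recursion},
\[
  \omega(r_{k+m})\leq\omega(r_k)(r_{k+m}/r_k)^\alpha\leq r_kM_k^{2\nu-m\alpha}\leq r_k.
\]
Hence $N_\omega(r_{k+m})\geq N_\omega(r_k)+1$, and so $N_\omega(\delta(p_k))\geq N_\omega(r_k)\geq k/m$. Now \eqref{eq:hopf} gives the last assertion of the theorem with $A=\pi m/b$.
\end{proof}

\begin{rem}
When $\omega$ is a H\"older modulus, Lemma \ref{lem:local} gives a negative plurisubharmonic function with power decay near each boundary point of this domain. So, unlike hyperconvexity \cite{KeRo81}, the existence of a barrier with power decay is not a local property of the boundary.
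\end{rem}

\begin{proof}[Proof of Corollaries \ref{cor:dimension_two} and \ref{cor:dimension_three}]
Corollary \ref{cor:dimension_two} follows from Theorem \ref{thm:main} (2) and the result of \cite{Che17} quoted in the introduction. For the first part of Corollary \ref{cor:dimension_three}, apply Theorem \ref{thm:main} (3) to the log-Lipschitz modulus. For the second part, apply it to $\omega(t)=2t+t^\alpha$. By Remark \ref{rem:rates}, there is a constant $A'$ such that every negative plurisubharmonic function satisfies $-\rho(p_k)\geq c_\rho|\log\delta(p_k)|^{-A'}$, and we may take any $\tau>A'$.
\end{proof}

The remaining example is simpler. It uses the fact that $\delta$, unlike the function $d$ of Section \ref{sec:local}, can vary by a large factor along an analytic disc parallel to the boundary within a single chart.

\begin{proof}[Proof of Proposition \ref{prop:DF}]
For $m\geq1$, let $h_m(\xi)=\frac1{2m}e^{m(1+2\xi)}$. Choose $A_m$ so large that $A_m\log(|\xi|/2)$ is less than $\re h_m$ for $|\xi|\leq\frac32$ and greater than $\re h_m$ for $|\xi|=3$. Let $G_m$ be the maximum of these two functions for $|\xi|\leq3$, and let $G_m=A_m\log(|\xi|/2)$ elsewhere. Then $G_m$ is subharmonic and Lipschitz on $\C$. For $0<s_m<2^{-m}/12$, set
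\[
  g_m(z)=s_mG_m\bigl((z-2^{-m})/s_m\bigr).
\]
This function is harmonic outside the disc $D_m=\{|z-2^{-m}|<2^{-m-2}\}$, and these discs are pairwise disjoint. The Lipschitz constant of $g_m$ does not depend on $s_m$, while $g_m\to0$ uniformly on $\{|z|\leq2\}$ as $s_m\to0$. Since $\omega(t)/t\to\infty$, we can choose $s_m$ so that on $\{|z|\leq2\}$ we have
\[
  |g_m|\leq2^{-m},\qquad|g_m(z)-g_m(z')|\leq2^{-m}\omega(|z-z'|),
\]
and so that $|\nabla g_m|\leq2^{-m}$ outside $D_m$. Let $g=\sum_mg_m$ and
\[
  \Omega=\{(z,w)\in\C^2:|z|<1,\ \log|w|+g(z)<0\}.
\]
This is a bounded pseudoconvex Hartogs domain. Its boundary is $C^{0,\omega}$ over $|z|<1$ by the estimate on $g$. It is Lipschitz near $|z|=1$, where $g$ is harmonic.

Fix $m$, and write $\xi=(z-2^{-m})/s_m$. For $|\xi|<\frac32$ we have $g=\re H$, where $H$ is holomorphic and $|H'(z)-e^{m(1+2\xi)}|\leq1$. For $t>0$, the analytic disc $f_t(z)=(z,e^{-t-H(z)})$, $|\xi|\leq1$, lies in $\Omega$. Near the limiting disc $f_0$, the function $\log|w|+g$ is a smooth defining function, and it equals $-t$ on $f_t$. Hence
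\[
  \lim_{t\to0^+}\frac{\delta(f_t(z))}t=\bigl(e^{2g(z)}+|H'(z)|^2\bigr)^{-1/2}
\]
uniformly for $|\xi|\leq1$. This limit is at most $(e^m-1)^{-1}$ at $\xi=0$. It is at least $\frac14$ on the third of the unit circle where $\re\xi\leq-\frac12$.

Suppose that $\rho$ is plurisubharmonic and $C^{-1}\delta^\eta\leq-\rho\leq C\delta^\eta$ for some $\eta>0$. Apply the sub-mean value inequality to $\rho\circ f_t$, divide by $t^\eta$, and let $t\to0^+$. We obtain $C(e^m-1)^{-\eta}\geq\frac13C^{-1}4^{-\eta}$, which is false for large $m$.
\end{proof}

Two questions remain. The H\"older hypothesis enters Section \ref{sec:weights} only through \eqref{eq:property_P}, and we do not know whether every bounded pseudoconvex domain in $\C^2$ with $C^{0,\omega}$ boundary carries a negative plurisubharmonic function with $-\rho\leq C\omega(\delta)^\eta$ for some $\eta>0$. We also do not know whether the Bergman kernels of the domains in Theorem \ref{thm:main} (3) belong to $L^p$ for some $p>2$.

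\begin{thebibliography}{99}

\bibitem{AHP15} B. Avelin, L. Hed, and H. Persson, \emph{A note on the hyperconvexity of pseudoconvex domains beyond Lipschitz regularity}, Potential Anal. \textbf{43} (2015), 531--545.

\bibitem{BeCh00} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

\bibitem{Cat84} D. Catlin, \emph{Global regularity of the $\dbar$-Neumann problem}, Proc. Sympos. Pure Math., vol.~41, Amer. Math. Soc., 1984, pp.~39--49.

\bibitem{Che17} B.-Y. Chen, \emph{Bergman kernel and hyperconvexity index}, Anal. PDE \textbf{10} (2017), 1429--1454.

\bibitem{Che21} B.-Y. Chen, \emph{Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1009--1015.

\bibitem{ChXi26} B.-Y. Chen and Y. Xiong, \emph{Quantitative hyperconvexity and the Bergman distance}, arXiv:2610.34339.

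\bibitem{ChZh22} B.-Y. Chen and Z. Zheng, \emph{Log-hyperconvexity index and Bergman kernel}, arXiv:2206.10133.

\bibitem{Dem87} J.-P. Demailly, \emph{Mesures de Monge-Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem{DiFo77a} K. Diederich and J. E. Fornaess, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. \textbf{225} (1977), 275--292.

\bibitem{DiFo77b} K. Diederich and J. E. Fornaess, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. \textbf{39} (1977), 129--141.

\bibitem{Har08} P. S. Harrington, \emph{The order of plurisubharmonicity on pseudoconvex domains with Lipschitz boundaries}, Math. Res. Lett. \textbf{15} (2008), 485--490.

\bibitem{Har19} P. S. Harrington, \emph{The Diederich-Fornaess index and good vector fields}, Adv. Math. \textbf{344} (2019), 137--168.

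\bibitem{Harz26} T. Harz, \emph{An answer to ``Hyperconvexity of pseudoconvex domains with continuous boundaries'' by X. Wang and C. Yang}, arXiv:2611.33755.

\bibitem{Hor90} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, 1990.

\bibitem{JaPf11} M. Jarnicki and P. Pflug, \emph{Separately analytic functions}, EMS Tracts in Mathematics, vol.~16, European Mathematical Society, 2011.

\bibitem{KeRo81} N. Kerzman and J.-P. Rosay, \emph{Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. \textbf{257} (1981), 171--184.

\bibitem{McN02} J. D. McNeal, \emph{A sufficient condition for compactness of the $\dbar$-Neumann operator}, J. Funct. Anal. \textbf{195} (2002), 190--205.

\bibitem{Ric68} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. \textbf{175} (1968), 257--286.

\bibitem{Slo81} Z. S\l odkowski, \emph{Analytic set-valued functions and spectra}, Math. Ann. \textbf{256} (1981), 363--386.

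\bibitem{WaYa26} X. Wang and C. Yang, \emph{Hyperconvexity of pseudoconvex domains with continuous boundaries}, arXiv:2611.30768.

\bibitem{Yu24} T. Yu, \emph{On the log-hyperconvexity index of pseudoconvex H\"older domains in $\C^n$}, arXiv:2402.05047.

\end{thebibliography}

\end{document}
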